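\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Cluster Invariance under Partial Reset: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulse-coupled oscillators that keep part of their supra-threshold input after firing form clusters whose possible sizes depend on the reset. Kirst and Timme found sufficient and necessary conditions for such a cluster to survive one cycle of the network, for two classes of rise functions. Here we obtain these conditions, in full generality, from the chain rule. The slope of the map that carries a unit from reset to return is a product over the incoming pulses. It lies between two products that telescope, and one integration gives the theorem. The formula for the slope of a single pulse also gives short proofs of the stability of asynchronous cluster states and of the sequence of $N-1$ bifurcations in the solvable model. Finally, we show that the sufficient conditions remain valid when the cluster is absorbed by other units.
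\end{abstract}

\maketitle

\section{Introduction}

Pacemaker cells, fireflies and neurons influence one another through brief signals, emitted whenever an internal variable reaches a threshold. The standard models of such populations go back to Peskin \cite{Peskin} and to Mirollo and Strogatz \cite{MS}. With excitatory all-to-all coupling, a concave rise towards the threshold leads to synchrony \cite{MS}, whereas a convex rise supports clusters that fire in turn \cite{Mauroy08,OKeeffe}.

In these models any input in excess of the threshold is discarded. Kirst, Geisel and Timme \cite{KGT} let a part of it survive. For one family of rise functions they showed that strengthening this \emph{partial reset} destroys the clusters one size after another. Kirst and Timme \cite{KT} then developed the general theory. Its main theorem \cite[Theorem 14]{KT} gives explicit sufficient conditions and explicit necessary conditions for the invariance of a cluster, for all rise functions in two classes called \emph{icpd} and \emph{dcpd}.\footnote{Numbers of statements in \cite{KT}, and all our comments on its proofs, refer to the arXiv version.}

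The difficulty is that the cluster receives pulses from the rest of the network at unknown times and in unknown groups. Kirst and Timme recognized that the extreme cases are those in which all this input comes first or all of it comes last. Their proof, the only one we know, follows a pair of units through the pulse train. It compares their distance with that of auxiliary, suitably shifted pairs in two inductions \cite[Lemma 13]{KT}, and inserts the result into a best- and worst-case criterion \cite[Lemma 11]{KT}. Here we follow one unit and estimate a derivative. The comparison then reduces to the fact that a potential does not decrease between pulses.

Section \ref{sec:model} recalls the model. Section \ref{sec:dynamics} treats the stability of the spacing between clusters in \ref{sub:inter}, the main theorem in \ref{sub:intra}, and the solvable example in \ref{sub:example}. The proof of the main theorem does not depend on \ref{sub:inter} or \ref{sub:example}. Section \ref{sec:robust} extends the sufficient conditions to absorbed clusters, and section \ref{sec:discussion} relates the arguments to earlier ones. No result from the literature is used in the proofs.

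\section{Oscillator Networks with Partial Reset}\label{sec:model}

The model and the terminology are those of \cite{KT}.

\subsection{Free Dynamics, Avalanches and Reset}

Each of $N\ge2$ units has a phase $\phi\in[0,1]$, growing at unit speed, and a potential $u=U(\phi)$. The \emph{rise function} $U$ is smooth, with $U'>0$, $U(0)=0$ and $U(1)=1$. We write
\[
V=U^{-1},\qquad F=U'\circ V,
\]
so that $\dot u=F(u)$ and $V'=1/F$.

A unit that reaches the threshold $u=1$ fires and at once adds $\varepsilon>0$ to every other potential, where $(N-1)\varepsilon<1$. Units lifted to or above the threshold fire as well, and so on. When this \emph{avalanche} has ended, with $n$ members say, a potential that was $u$ before the avalanche has become
\begin{equation}\label{eq:update}
u+n\varepsilon\quad\text{for non-members},\qquad R\bigl(u+(n-1)\varepsilon-1\bigr)\quad\text{for members}.
\end{equation}
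The \emph{partial reset function} $R$ is non-decreasing and \emph{neuronal}, i.e.\ $0\le R(\zeta)\le\zeta$ for $\zeta\ge0$.

Rank the members $a=0,\dots,n-1$ by decreasing potential. They ignite one another without outside help exactly when, for every $a$, the member of rank $a$ has potential at least $1-a\varepsilon$. We call the member of rank $0$ the \emph{leader}.

\subsection{The Slope of a Sub-Threshold Pulse}

Free evolution for a time $\sigma$ acts on phases as $S_\sigma(\phi)=\phi+\sigma$. A sub-threshold pulse of strength $\eta$ acts as $H_\eta(\phi)=V(U(\phi)+\eta)$. If it arrives at potential $u$, its slope is
\begin{equation}\label{eq:slope}
h_\eta(u):=H_\eta'(V(u))=\frac{F(u)}{F(u+\eta)},\qquad 0\le u\le 1-\eta .
\end{equation}

\begin{defn}\label{def:icpd}
The rise function is \emph{icpd} (increasing the change of phase differences) if
\[
\frac{\partial}{\partial\phi}\bigl[H_\eta(\phi+\Delta)-H_\eta(\phi)\bigr]\ge0
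\]
whenever $0\le\eta\le1$ and $0\le\phi\le\phi+\Delta\le V(1-\eta)$. It is \emph{dcpd} if this derivative is always $\le0$.
\end{defn}

The derivative equals $H_\eta'(\phi+\Delta)-H_\eta'(\phi)$. So icpd says that every $h_\eta$ is non-decreasing, and dcpd says that every $h_\eta$ is non-increasing.

\section{Cluster Dynamics}\label{sec:dynamics}

\subsection{Plan of the Analysis}

As in \cite{KT} we separate two questions: whether intact clusters keep their spacing, and whether a cluster stays intact. Both are answered by \eqref{eq:slope}. The first depends on $h_\eta$ being smaller than one, and the second on $h_\eta$ being monotone.

\subsection{Inter-Cluster Stability: Asynchronous States of Meta-Oscillators}\label{sub:inter}

A cluster of $n_j$ units with equal phases behaves as one \emph{meta-oscillator}. It sends $\eta_j=n_j\varepsilon$ to all others and, after reaching the threshold by free evolution, restarts at $\rho_j=R((n_j-1)\varepsilon)$. We allow arbitrary constants $\eta_j>0$ and $\rho_j\in[0,1)$. An \emph{asynchronous periodic state} is a periodic orbit on which the meta-oscillators fire one at a time, each once per period, and all pulses between them are sub-threshold.

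\begin{thm}[{\cite[Theorem 8]{KT}}]\label{thm:inter}
If $U''>0$, every asynchronous periodic state of a network of meta-oscillators is linearly stable.
\end{thm}

\begin{proof}
Nearby orbits have the same order of events, so the map from just before one firing to just before the next is smooth. If $j$ is about to fire, its phase is $1$, and a perturbation $\delta$ of the phases has $\delta_j=0$. On each such hyperplane $\|\delta\|=\max_i\delta_i-\min_i\delta_i$ is a norm. The linearized map is
\[
\tilde\delta_i=\alpha_i\delta_i+\tau .
\]
Here $\alpha_j=0$, $\alpha_i=h_{\eta_j}(u_i)$ for a receiver $i$ at potential $u_i$, and $\tau$ is the change in the time to the next firing, which is the same for all $i$.

Since $F$ is strictly increasing, the finitely many $\alpha_i$ met in one period lie in $[0,q]$ for some $q<1$. From $\min\delta\le0\le\max\delta$ we get $q\min\delta\le\alpha_i\delta_i\le q\max\delta$. Hence $\|\tilde\delta\|\le q\|\delta\|$ at every firing, and perturbations decay exponentially.
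\end{proof}

\subsection{Intra-Cluster Stability: The Main Theorem}\label{sub:intra}

Consider an avalanche of size $n\ge2$, and the sequence of pulses and waiting times up to the next firing of its leader. This firing sequence is \emph{trigger invariant} if the leader returns to the threshold by free evolution. Put
\[
E=(N-n)\varepsilon,\qquad r_a=R\bigl((n-1-a)\varepsilon\bigr),\quad a=0,\dots,n-1 .
\]
Thus $r_a$ is the reset value of a member that had potential $1-a\varepsilon$.

By \eqref{eq:update} and $R(\zeta)\le\zeta$, every avalanche leaves its members strictly behind all other units, and two units keep their order as long as neither fires. So along a trigger invariant sequence each non-member fires exactly once before the leader returns: it starts ahead of the leader, and after firing it is behind. No member fires in the meantime. From reset to return, the phases of all members are therefore moved by one map
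\begin{equation}\label{eq:G}
G=S_{\sigma_m}\circ H_{\eta_m}\circ\dots\circ S_{\sigma_1}\circ H_{\eta_1}\circ S_{\sigma_0},
\qquad \sigma_k,\eta_k\ge0,\qquad \sum_{k=1}^m\eta_k=E .
\end{equation}
Their potentials are moved by $g=U\circ G\circ V$, which is smooth and increasing on $[0,r_0]$, with $g(r_0)=1$.

\begin{defn}
The $n$-avalanche is \emph{invariant under return} along the given sequence if reset followed by $g$ maps each of the ignition intervals $[1-a\varepsilon,1]$ into itself. By monotonicity this means that, for $a=1,\dots,n-1$,
\begin{equation}\label{eq:I}
g(r_a)\ge1-a\varepsilon .\tag{I}
\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 14]{KT}}]\label{thm:main}
For $a\in\{1,\dots,n-1\}$ consider the conditions
\begin{align}
V(r_0)-V(r_a)&\le V(1-E)-V(1-E-a\varepsilon),\label{eq:A}\tag{A}\\
V(r_0+E)-V(r_a+E)&\le 1-V(1-a\varepsilon).\label{eq:B}\tag{B}
\end{align}
For each $a$ and every trigger invariant firing sequence,
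\[
\eqref{eq:A}\Rightarrow\eqref{eq:I}\Rightarrow\eqref{eq:B}\quad\text{if $U$ is icpd},\qquad
\eqref{eq:B}\Rightarrow\eqref{eq:I}\Rightarrow\eqref{eq:A}\quad\text{if $U$ is dcpd}.
\]
Thus for icpd $U$ the conditions \eqref{eq:A}, for all $a$, are sufficient for invariance under return, and the conditions \eqref{eq:B} are necessary. For dcpd $U$ the roles are exchanged.
\end{thm}

\begin{proof}
Let $U$ be icpd. Start a unit at potential $u\in[0,r_0]$, let $u_k$ be its potential just before the $k$-th pulse in \eqref{eq:G}, and put $E_k=\eta_1+\dots+\eta_k$, $E_0=0$. At that moment the unit has received $E_{k-1}$ and has $E-E_{k-1}$ still to receive. Its potential does not decrease between pulses, so
\[
u+E_{k-1}\;\le\;u_k\;\le\;g(u)-E+E_{k-1}.
\]
All three numbers lie in $[0,1-\eta_k]$. Apply the non-decreasing function $h_{\eta_k}$:
\[
\frac{F(u+E_{k-1})}{F(u+E_k)}\;\le\;h_{\eta_k}(u_k)\;\le\;\frac{F(g(u)-E+E_{k-1})}{F(g(u)-E+E_k)} .
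\]
Multiply over $k$. The outer products telescope, and by the chain rule the middle one is $G'(V(u))=g'(u)F(u)/F(g(u))$. Hence
\begin{equation}\label{eq:key}
\frac{F(g(u))}{F(u+E)}\;\le\;g'(u)\;\le\;\frac{F(g(u)-E)}{F(u)} .
\end{equation}
Separate the variables and integrate over $r_a\le u\le r_0$, using $V'=1/F$ and $g(r_0)=1$:
\begin{align}
V(r_0+E)-V(r_a+E)&\le1-V(g(r_a)),\label{eq:first}\\
V(1-E)-V(g(r_a)-E)&\le V(r_0)-V(r_a).\label{eq:last}
\end{align}
As $V$ is strictly increasing, \eqref{eq:last} gives $\eqref{eq:A}\Rightarrow\eqref{eq:I}$, and \eqref{eq:first} gives $\eqref{eq:I}\Rightarrow\eqref{eq:B}$.

For dcpd $U$ the $h_{\eta_k}$ are non-increasing, which reverses \eqref{eq:key}--\eqref{eq:last}. Then \eqref{eq:first} gives $\eqref{eq:B}\Rightarrow\eqref{eq:I}$, and \eqref{eq:last} gives $\eqref{eq:I}\Rightarrow\eqref{eq:A}$.
\end{proof}

Neither convexity of $U$ nor continuity of $R$ was needed. The necessary conditions already follow from invariance along a single trigger invariant sequence, and such sequences exist for every $n$. To obtain one, start the members at the threshold and any other units at a common potential just below $1-n\varepsilon$. These units fire almost at once and lift the leader only to about $r_0+E<1$. After that, no unit is ahead of the leader.

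\subsection{The Sequence of Bifurcations in the Solvable Model}\label{sub:example}

Let $U_b(\phi)=b^{-1}\ln\bigl(1+(e^b-1)\phi\bigr)$ with $b<0$, and let $R(\zeta)=c\zeta$ with $0\le c\le1$.

\begin{prop}[{\cite{KGT}, \cite[Proposition 16]{KT}}]\label{prop:example}
For $n=2,\dots,N$ the equation
\begin{equation}\label{eq:crit}
e^{b(1-[N-n+c(n-1)]\varepsilon)}=\frac{e^{-bc\varepsilon}-1}{e^{-b\varepsilon}-1}
\end{equation}
has exactly one solution $c=c_n$ in $[0,1]$, and $0<c_N<\dots<c_2<1$. Along any trigger invariant sequence, an $n$-avalanche is invariant under return if and only if $c\le c_n$. For $c>c_n$, a cluster of at least $n$ units whose leader is alone at the threshold survives only finitely many consecutive trigger invariant returns.
\end{prop}

\begin{proof}
Put $\beta=-b$. Then $V(y)-V(y-x)=e^{-\beta y}(e^{\beta x}-1)/(1-e^{-\beta})$ and $h_\eta\equiv e^{-\beta\eta}$, so $G$ has constant slope $e^{-\beta E}$. Describe a member at potential $1-x$ by $w=e^{\beta x}-1$, a fixed multiple of its phase lag. The reset puts it at $r_0-cx$, so at return $w$ has become
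\[
D(w)=e^{\beta(1-E-r_0)}\bigl((1+w)^c-1\bigr).
\]
Condition \eqref{eq:I} reads $D(w_a)\le w_a$, where $w_a=e^{\beta a\varepsilon}-1$. Since $D$ is concave and $D(0)=0$, the ratio $D(w)/w$ is non-increasing. Invariance is therefore equivalent to $\lambda_n(c)\le1$, where
\[
\lambda_n(c):=\frac{D(w_1)}{w_1}=e^{\beta(1-[N-n+c(n-1)]\varepsilon)}\,\frac{e^{\beta c\varepsilon}-1}{e^{\beta\varepsilon}-1}.
\]
Equation \eqref{eq:crit} is $\lambda_n(c)=1$. On $(0,1]$ the function $\ln\lambda_n$ is an affine function plus $\ln(1-e^{-\beta c\varepsilon})$, hence concave. It tends to $-\infty$ at $0$ and equals $\beta(1-(N-1)\varepsilon)>0$ at $1$. So it has exactly one zero $c_n\in(0,1)$, and is negative before and positive after it. The ordering follows from $\lambda_{n+1}(c)=e^{\beta\varepsilon(1-c)}\lambda_n(c)$.

Finally let $c>c_n$. The member of rank $1$ starts with $w>0$, and satisfies $w\le w_1$ while the cluster fires together. In that range each return multiplies $w$ by at least $\min_{k\ge n}\lambda_k(c)=\lambda_n(c)>1$. This can happen only finitely often.
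\end{proof}

\section{Robustness against Absorption}\label{sec:robust}

Trigger invariance fails when units ahead of the cluster lift its leader to or over the threshold. The sufficient conditions cover this case too.

\begin{cor}
Let $U$ be icpd with \eqref{eq:A} for all $a$, or dcpd with \eqref{eq:B} for all $a$. Then the members of any avalanche of size $n$ next fire in a common avalanche.
\end{cor}

\begin{proof}
By theorem \ref{thm:main} we may assume that the leader next fires in an avalanche triggered by non-members. The non-members that have not yet fired are those ahead of the leader, and all of them take part. Collect their pulses into one last pulse $\eta_m$ and set $\sigma_m=0$. The resulting train has total strength $E$ and takes $r_0$ to a potential $\ge1$.

Multiply all its waiting times by $s\in[0,1]$. The final potentials, before any reset, are continuous and non-decreasing in $s$. That of the leader is $r_0+E<1$ at $s=0$, so it equals $1$ for some $s$. The proof of theorem \ref{thm:main} used only \eqref{eq:G} and $g(r_0)=1$. Hence for this $s$, and so also for $s=1$, the train takes $r_a$ to at least $1-a\varepsilon$. The member of rank $a$ was reset to at least $r_a$, so the members fire one after another in the same avalanche.
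\end{proof}

\section{Discussion}\label{sec:discussion}

The invariance conditions of Kirst and Timme are the two sides of the differential inequality \eqref{eq:key}, integrated. The number, sizes and times of the pulses drop out because the bounding products telescope. The finite-distance estimates \eqref{eq:first} and \eqref{eq:last}, and the two extreme pulse arrangements behind them, are due to \cite{KT}. What we add is their derivation from a single trajectory, without the inductions, the auxiliary shifts or the optimization over firing sequences.

Products of pulse slopes are a standard tool for the linear stability of synchronous and cluster states; see Goel and Ermentrout \cite{GE} and L\"ucken and Yanchuk \cite{LY}. There they are evaluated on a given periodic orbit. Here they are bounded for every starting potential and every pulse train, and so control clusters of finite width.

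The proof of theorem \ref{thm:inter} adapts a familiar idea. Extremal components of a perturbation are used for inhibitory networks in \cite{TWG,JMT}, and Mauroy and Sepulchre \cite{Mauroy08} establish contraction of the firing map in a $1$-norm. The proof in \cite{KT} applies the Enestr\"om--Kakeya theorem to each Jacobian and then multiplies spectral radii. That step needs a further argument, because the spectral radius is not submultiplicative. A common norm avoids the issue. In proposition \ref{prop:example}, the reduction to $a=1$ by concavity follows \cite{KGT,KT}, and the concavity of $\ln\lambda_n$ supplies the uniqueness of the critical values.

\appendix

\section{Recognizing Icpd and Dcpd Rise Functions}

Formula \eqref{eq:slope} also identifies the two classes, although this is not needed above. Since
\[
(\ln h_\eta)'(u)=(\ln F)'(u)-(\ln F)'(u+\eta),
\]
$U$ is icpd exactly when $\ln F$ is concave on $[0,1]$, and dcpd exactly when $\ln F$ is convex there. From $(\ln F)'\circ U=U''/(U')^2$ we obtain
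\[
U\text{ is icpd}\iff U'U'''\le2(U'')^2,\qquad U\text{ is dcpd}\iff U'U'''\ge2(U'')^2 .
\]
In \cite[Appendix B]{KT} these inequalities appear as sufficient conditions, together with a sign restriction on $U''$. They say that the phase response curve $1/U'$ is convex or concave, a hypothesis that also occurs in \cite{Mauroy11}. For example, the leaky integrate-and-fire unit has affine $F$ and is icpd. For $U_b$ the function $\ln F$ is affine, so $U_b$ belongs to both classes.

\end{document}
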